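\documentclass[reqno]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remdef}[theorem]{Definition and Remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand{\labelenumi}{(\alph{enumi})}

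\begin{document}

\title[Effective divisors and movable curves]{Effective divisors and movable curves in moduli spaces for tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper has two parts. In the first, we attach to every $p\in[0,1]^n$ an effective tropical curve $C_p$ in the moduli space of $n$-marked rational tropical curves. We prove that its class on $\Mb_{0,n}$ is movable and is a non-negative combination of F-curves. In the second, we show that for divisors with subexponentially many slopes these curves determine the pseudoeffective cone of $\Mb_{0,n}$ asymptotically, with an error term of optimal order. For such divisors the F-conjecture, which is false in general, is therefore asymptotically true on movable curves. Without any assumption on the number of slopes, we show that effectivity is decided by the symmetrization of a divisor, up to a larger error.
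\end{abstract}

\maketitle

\section{Introduction}

In classical algebraic geometry, much of the work on the moduli space $\Mb_{0,n}$ of stable rational curves goes back to Fulton's question whether every effective cycle is equivalent to a non-negative combination of boundary strata. For divisors this holds in the $S_n$-invariant case \cite{KM}, but fails in general for $n\ge 6$ \cite{V}. The effective cone is known for $n=6$ \cite{HT}. For larger $n$ it has many further extremal rays \cite{CT}, and its closure is not polyhedral for $n\ge 8$ \cite{CLTU,Mu}. On the tropical side, Gathmann and Schroeter \cite{GS} studied divisors in the fan $\M_{0,n}$ of rational tropical curves. The divisors in its codimension-$1$ skeleton with non-negative weights correspond to the F-nef classes on $\Mb_{0,n}$, and it is natural to ask how much algebraic positivity they have. For $n\le 8$ they are nef and are sums of boundary divisors \cite{KM,FM}. The second property fails for $n\ge 12$ by an example of Pixton \cite{P}. The first, known as the F-conjecture \cite{GKM}, has recently been disproved by Alexeev \cite{A1,A2}. As far as we know, it is open whether these classes are even effective.

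In this paper we study both the effective cone and this last question for large $n$. A divisor class can be written uniquely as
\[ D=\sum s(S)\,\Delta_S-\sum_i d_i\,\psi_i \qquad\text{with } s(\{i,j\})=d_i+d_j, \]
and we set $s(\{i\})=d_i$ and $s(\emptyset)=0$. For $p\in[0,1]^n$ let $S_p$ be the random set that contains each marking $i$ independently with probability $p_i$. Then
\[ D\cdot C_p:=\E\, s(S_p)-\sum_i d_i\,p_i(1-p_i) \]
defines an effective tropical curve $C_p$ in $\M_{0,n}$. We prove that $D\cdot C_p\ge 0$ for every effective tropical divisor (Proposition \ref{prop-F}) and also for every pseudoeffective divisor (Theorem \ref{thm-movable}). Both statements are exact, and hold for all $n$ and in every characteristic.

The second part of the paper contains our main result, which is a converse. Scale $D$ so that $s$ changes by at most $1$ when a marking is added to a set. Its coefficients can then be as large as $n/2$. If $s$ has $M$ slopes, for example if it is a minimum of $M$ affine functions, and if $D\cdot C_p\ge0$ for all $p$, then
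\[ D+\sqrt n\,\big(24+\sqrt{2\log 2M}\,\big)\,B \quad\text{is effective} \]
(Theorem \ref{thm-main}). Here $B$ is the boundary, with the divisors $\Delta_{\{i,j\}}$ counted only with the coefficient $\binom n2^{-1}$. So for $\log M=o(n)$ the pseudoeffective cone is cut out by the curves $C_p$ up to an error $o(n)$, and effective tropical divisors are effective up to the same error (Corollary \ref{cor-summary}). The order $\sqrt{n\log M}$ is optimal (Proposition \ref{prop-sharp}), and boundary divisors alone would need an error of order $n$ already for $M=2n$ (Example \ref{ex-hadamard}). For arbitrary $M$ we show that $D$ is effective up to $O(n^{3/4}(\log n)^{1/4})$ times the whole boundary as soon as its symmetrization is pseudoeffective (Theorem \ref{thm-sym}). Dually, the collisions on any movable curve are distributed almost symmetrically (Corollary \ref{cor-curves}). The results of this part are asymptotic, and they carry no information on the coefficients of the $\Delta_S$ with $|S|\ge 3$ small. In particular, we do not decide whether every F-nef class is effective (Question \ref{question}).

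Several of our tools come from elsewhere. Translation-invariant polynomials were used to construct effective divisors on $\Mb_{0,n}$ in \cite{DGJ}. Counting monomials by a law of large numbers is familiar from Diophantine approximation \cite{FW}. Our multiplicity estimate is of the type of Dyson's lemma \cite{EV}, and its proof moves a general point as in \cite{EL}. The principle that functions with few gradients are governed by product measures is due to Chatterjee and Dembo \cite{CD}, see also \cite{El}. For constant $p$, the two inequalities of the first part follow from the results on symmetric divisors in \cite{FG} and \cite{KM}.

\section{(Movable) tropical curves and effective divisors in $\M_{0,n}$}\label{sec-curves}

In this section we construct the curves $C_p$ and intersect them first with effective tropical divisors and then with effective algebraic divisors. The first computation is combinatorial. The second rests on a bound for the multiplicities of a polynomial along the diagonals.

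We begin with the notation, and with the dictionary between the two kinds of divisors.

\begin{convention}
We work over an algebraically closed field $\Bbbk$ of any characteristic, and assume $n\ge 6$. We write $[n]=\{1,\dots,n\}$, and $y(S)=\sum_{i\in S}y_i$ for a vector $y$ and a set $S$. The letter $D$ always denotes a divisor class with rational coefficients. A real class is \textit{effective} if it is a non-negative combination of prime divisors, and \textit{pseudoeffective} if it is a limit of effective classes. A curve class is \textit{movable} if it is non-negative on all effective divisors. Over $\mathbb C$, these classes form the closed cone spanned by the members of covering families \cite{BDPP}.
\end{convention}

\begin{construction}[Divisor classes as set functions]\label{con-set}
A \textit{split} is an unordered pair $\{S,S^c\}$ with $2\le|S|\le n-2$. It determines a boundary divisor $\Delta_S=\Delta_{S^c}$ of $\Mb_{0,n}$. For a function $s$ on the subsets of $[n]$ with $s(S)=s(S^c)$ and $s(\emptyset)=0$ set
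\[ D_s=\sum_{\text{splits}}s(S)\,\Delta_S-\sum_{i=1}^n s(\{i\})\,\psi_i. \]
By \cite{K} every class is of this form, and the Picard number is $2^{n-1}-\binom n2-1$. Together with the relations $\psi_i+\psi_j=\sum_{i\in S,\,j\notin S}\Delta_S$ this shows that $D_s=0$ if and only if $s$ is a \textit{cut function}, i.e.\ $s(S)=\sum_{i\in S,\,j\notin S}w_{ij}$ for some numbers $w_{ij}=w_{ji}$.

A cut function satisfies $s(\{i\})+s(\{j\})-s(\{i,j\})=2w_{ij}$. Hence each class $D$ equals $D_s$ for a unique $s$ with
\[ s(\{i,j\})=d_i+d_j \text{ for all } i\neq j, \qquad\text{where } d_i:=s(\{i\}). \]
We call $s$ the \textit{normalized function} of $D$. Whenever a class $D$ is given, $s$ and $d_i$ have this meaning. For example, the normalized function of $\Delta_{\{i,j\}}$ is the indicator function of this split plus the cut function whose only non-zero weight is $w_{ij}=\frac12$. Finally, we set
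\[ \partial_is(S)=s(S\cup\{i\})-s(S\setminus\{i\}),\qquad L_i=\max_S|\partial_is(S)|,\qquad \|D\|=\Big(\sum_iL_i^2\Big)^{1/2}. \]
Note that $L_i\ge|d_i|$.
\end{construction}

\begin{remdef}[Effective tropical divisors and curves]\label{rem-trop}
A codimension-$1$ cone of $\M_{0,n}$ corresponds to trees with one $4$-valent vertex, and thus gives a partition $[n]=A_1\sqcup\dots\sqcup A_4$. It also corresponds to a one-dimensional stratum of $\Mb_{0,n}$, called an \textit{F-curve}. The degree of $D_s$ on this curve is
\begin{equation}\label{eq-F}
 s(A_1\cup A_2)+s(A_1\cup A_3)+s(A_2\cup A_3)-s(A_1)-s(A_2)-s(A_3)-s(A_4).
\end{equation}
Taking these degrees as weights identifies divisor classes with the tropical divisors in the codimension-$1$ skeleton of $\M_{0,n}$, see \cite{Kat}. The classes $\Delta_S$ and $\psi_i$ become the vital divisors and Psi-classes of \cite[Section 2]{GS}. We call $D$ an \textit{effective tropical divisor}, or \textit{F-nef}, if all weights \eqref{eq-F} are non-negative.

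In the same way a curve class $C$ gives a tropical curve in $\M_{0,n}$, with the weight $\Delta_S\cdot C$ on the ray of the split $\{S,S^c\}$. We allow real weights, and call this tropical curve \textit{effective} if they are non-negative.
\end{remdef}

\begin{lemma}[Properties of effective tropical divisors]\label{lem-h}
Let $D$ be F-nef, and set $h_i(A)=\frac12\big(d_i-\partial_is(A)\big)$ for $A\subset[n]\setminus\{i\}$.
\begin{enumerate}
\item The function $h_i$ is increasing, takes values in $[0,d_i]$, and satisfies $h_i(A)+h_i(A')=d_i$ if $A\sqcup A'=[n]\setminus\{i\}$. In particular, $L_i=d_i$.
\item For all $S$ we have $s(S)\ge\sum_{i\in S}h_i(S^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint sets let $J(A,A')=s(A)+s(A')-s(A\cup A')$, so that $2h_i(A)=J(A,\{i\})$. The expression \eqref{eq-F} equals $J(A_1\cup A_2,A_3)-J(A_1,A_3)-J(A_2,A_3)$, and it vanishes if one of the four sets is empty. Hence $J$ is superadditive in its first argument.

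In particular $h_i$ is superadditive. It vanishes on sets with at most one element since $s$ is normalized, so it is non-negative and increasing. The equation in (a) follows from $s(A\cup\{i\})=s(A')$ and $s(A'\cup\{i\})=s(A)$, and it implies $h_i\le d_i$. For (b) we compute
\[ 2s(S)=J(S,S^c)\ge\sum_{i\in S}J(\{i\},S^c)=2\sum_{i\in S}h_i(S^c). \qedhere \]
\end{proof}

\begin{remdef}[The curves $C_p$]\label{def-Cp}
For $p\in[0,1]^n$ let $S_p\subset[n]$ be the random set containing each $i$ independently with probability $p_i$. As the normalized function depends linearly on $D$, there is a unique real curve class $C_p$ such that
\[ D\cdot C_p=\E\,s(S_p)-\sum_{i=1}^nd_i\,p_i(1-p_i) \]
for all $D$. By Construction \ref{con-set} its weights are
\[ \Delta_S\cdot C_p=\Prob\big(S_p\in\{S,S^c\}\big)+\begin{cases}\frac12(p_i-p_j)^2&\text{if $S$ or $S^c$ equals $\{i,j\}$},\\ 0&\text{otherwise}.\end{cases} \]
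So $C_p$ is an effective tropical curve. If $p$ is the $i$-th unit vector then $D\cdot C_p=d_i$.
\end{remdef}

\begin{proposition}[The curves $C_p$ and tropical divisors]\label{prop-F}
We have $D\cdot C_p\ge0$ for every effective tropical divisor $D$ and all $p\in[0,1]^n$. Equivalently, $C_p$ is a non-negative combination of F-curves.
\end{proposition}

\begin{proof}
Choose $p$ so that $D\cdot C_p$ is minimal. The number $H_i=\E\,h_i(S_p\setminus\{i\})$ lies in $[0,d_i]$ and does not depend on $p_i$. As a function of $p_i$ alone, $\E\,s(S_p)$ is affine with slope $d_i-2H_i$. Hence $D\cdot C_p$ equals $d_ip_i^2-2H_ip_i$ plus a constant, and minimality gives $H_i=d_ip_i$. (If $d_i=0$ both sides vanish.) By Lemma \ref{lem-h} and independence we conclude that
\[ \E\,s(S_p)\ge\sum_ip_i\,(d_i-H_i)=\sum_id_i\,p_i(1-p_i). \]
The second statement follows by duality of rational polyhedral cones.
\end{proof}

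Let us now turn to effective divisors in the algebraic sense, and translate them into polynomials.

\begin{construction}[Translation-invariant polynomials]\label{con-kap}
For a non-zero polynomial $P$ in variables $x_i$ let $\ord_SP$ be the largest $e$ such that $P$ lies in the $e$-th power of the ideal $(x_i-x_j:i,j\in S)$. It is zero if $|S|\le1$. We call $P$ \textit{translation-invariant} if it does not change when the same quantity is added to all variables. In this case
\begin{equation}\label{eq-ord}
 \ord_SP=\min\{a(S):\text{ the monomial $x^a$ occurs in $P$}\}.
\end{equation}
Indeed, the above ideal is contained in $(x_i:i\in S)$. Conversely, for $j\in S$ the substitution $x_i\mapsto x_i-x_j$ fixes $P$ and maps the second ideal into the first.

Let $N=[n-1]$. By \cite{Kap}, the space $\Mb_{0,n}$ is the iterated blow-up of $\PP(\Bbbk^N/\Bbbk\cdot(1,\dots,1))$ along the diagonals, and $\psi_n$ is the pull-back of the hyperplane class. Its boundary divisors are the $\Delta_S$ with $S\subset N$ and $2\le|S|\le n-2$. A translation-invariant form $P$ of degree $k$ in the variables $x_i$ for $i\in N$ is a section of $k\psi_n$ that vanishes to order $\ord_SP$ along $\Delta_S$. For example, $P=x_1-x_2$ gives $\psi_n=\sum_{S\supset\{1,2\}}\Delta_S$.

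Subtracting from $s$ the cut function with weights $w_{in}=d_i$ for $i\in N$ we obtain
\begin{equation}\label{eq-kap}
 \tfrac12D=g(N)\,\psi_n-\sum_{\substack{S\subset N\\2\le|S|\le n-2}}g(S)\,\Delta_S,\qquad\text{where } g(S):=\tfrac12\big(d(S)-s(S)\big).
\end{equation}
The function $g$ vanishes on pairs, and the $\Delta_S$ with $|S|\ge3$ are exceptional. So if $mg$ is integral, the sections of $\frac m2D$ are exactly the translation-invariant forms of degree $mg(N)$ with $\ord_S\ge mg(S)$ for all these $S$.
\end{construction}

\begin{lemma}\label{lem-poly}
Let $D$ be effective. Then for some $m>0$ there is a non-zero translation-invariant form $P\in\Bbbk[x_1,\dots,x_n]$ of degree $\frac m2\,d([n])$ with
\[ \deg_{x_i}P\le md_i\quad\text{for all $i$}\qquad\text{and}\qquad\ord_SP\ge\tfrac m2\big(d(S)-s(S)\big)\quad\text{for all $S\subset[n]$}. \]
\end{lemma}

\begin{proof}
The pull-back of $D$ to $\Mb_{0,n+1}$ is effective and has the normalized function $S\mapsto s(S\cap[n])$. Construction \ref{con-kap}, applied on this space, gives a form $P$ of the required degree that satisfies the second inequality for $2\le|S|\le n-1$. For the remaining sets it is an equality. For $S=[n]\setminus\{i\}$ it says by \eqref{eq-ord} that $\deg_{x_i}P\le md_i$.
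\end{proof}

\begin{lemma}[An ample class on a ruled surface]\label{lem-ample}
Assume that $\Bbbk$ is uncountable. Let $Y$ be the blow-up of $\PP^1\times\PP^1$, with affine coordinates $(t,x)$, at $\ell$ points $q_j=(t_j,z_j)$ whose coordinates are algebraically independent over the prime field. Denote by $E_j$ the exceptional curves, and by $H_t$ and $H_x$ the classes of the curves on which $t$ resp.\ $x$ is constant. Then for every rational $p\in(0,1)$ the class
\[ A(p)=H_x+\big(\tfrac12\ell p^2+1\big)H_t-p\sum_jE_j \]
is ample.
\end{lemma}

\begin{proof}
We use the Nakai--Moishezon criterion. We have $A(p)^2=2$, and the components of the fibers of $t$ have degree $1$, $p$, or $1-p$. Any other irreducible curve is the strict transform of a curve $\Gamma$ of class $aH_x+bH_t$ with $a\ge1$, having multiplicities $m_j\le a$ at the points $q_j$. We claim that
\[ 2ab\ge\sum_jm_j^2-a^2. \]
This is clear if all $m_j$ vanish, so assume $m_1>0$. Pick a point $q$ whose coordinates are algebraically independent over a finitely generated field of definition of $\Gamma$ and all $q_j$. There is an automorphism of $\Bbbk$ that fixes $q_2,\dots,q_\ell$ and sends $q$ to $q_1$. It maps $\Gamma$ to an irreducible curve of the same class, with the same multiplicities at $q_2,\dots,q_\ell$, that does not contain $q_1$. Intersecting the two curves gives $2ab\ge\sum_{j\ge2}m_j^2$, and hence the claim. The degree of $A(p)$ on our curve is therefore
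\[ b+a\big(\tfrac12\ell p^2+1\big)-p\sum_jm_j\;\ge\;\frac1{2a}\sum_j(m_j-ap)^2+\frac a2\;>\;0. \qedhere \]
\end{proof}

\begin{proposition}[Multiplicities along random diagonals]\label{prop-mult}
For every non-zero polynomial $P\in\Bbbk[x_1,\dots,x_n]$ and all $p\in[0,1]^n$ we have
\[ \E\,\ord_{S_p}P\le\frac12\sum_{i=1}^np_i^2\,\deg_{x_i}P. \]
\end{proposition}

\begin{proof}
We may enlarge $\Bbbk$, and assume by continuity that all $p_i$ are rational and lie in $(0,1)$. Set $e_i=\deg_{x_i}P$. Fix $\ell$, let $Y$ be as in Lemma \ref{lem-ample}, and choose $a$ so that all classes $aA(p_i)$ are integral and very ample.

A general member of $|aA(p_i)|$ has an equation $Q_i(t,x)$ of degree $a$ in $x$ and of degree at most $a(\frac12\ell p_i^2+1)$ in $t$. We regard $Q_i$ as a polynomial in $x$, with $a$ roots in an algebraic closure of $\Bbbk(t)$. As the curve avoids the points $(t_j,\infty)$, the leading coefficient $c_i(t)$ of $Q_i$ does not vanish at any $t_j$. Moreover, the curve meets each $E_j$ transversally in $ap_i$ points, none of which lies on the other component of the fiber. So if $v_j$ is an extension of the valuation at $t_j$ to the algebraic closure, all roots $\xi$ of $Q_i$ satisfy $v_j(\xi)\ge0$, and $ap_i$ of them satisfy $v_j(\xi-z_j)\ge1$. Let us call these $ap_i$ roots \textit{special} at $t_j$.

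Now consider
\[ R(t)=\prod_{i=1}^nc_i(t)^{e_ia^{n-1}}\cdot\prod_{\xi_1,\dots,\xi_n}P(\xi_1,\dots,\xi_n), \]
where $\xi_i$ runs over the $a$ roots of $Q_i$. Choosing the $Q_i$ one after the other we can achieve that $R\neq0$. In fact, if all polynomials $P(\xi_1,\dots,\xi_{i-1},x_i,\dots,x_n)$ are non-zero, there are only finitely many values of $x_i$ that make one of them vanish. These values determine finitely many curves in $Y$, and a general member of a very ample linear system contains none of them.

By the theorem on symmetric functions, $R$ is a polynomial in the coefficients of $Q_1,\dots,Q_n$ that is homogeneous of degree $e_ia^{n-1}$ in those of $Q_i$. Hence $R\in\Bbbk[t]$ and
\[ \deg R\le a^n\sum_ie_i\,\big(\tfrac12\ell p_i^2+1\big). \]
On the other hand, fix $j$ and a set $S$. There are $a^n\Prob(S_p=S)$ tuples $\xi$ for which $S$ is the set of all $i$ such that $\xi_i$ is special at $t_j$. For each of them we have $v_j(\xi_i-\xi_{i'})\ge1$ for $i,i'\in S$, and thus $v_j(P(\xi))\ge\ord_SP$. So $R$ vanishes at each of the $\ell$ points $t_j$ to order at least $a^n\,\E\ord_{S_p}P$. Comparing this with the degree and letting $\ell$ tend to infinity proves the proposition.
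\end{proof}

\begin{theorem}[The curves $C_p$ and algebraic divisors]\label{thm-movable}
The class $C_p$ is movable for all $p\in[0,1]^n$.
\end{theorem}

\begin{proof}
Let $D$ be effective. Applying Proposition \ref{prop-mult} to the polynomial of Lemma \ref{lem-poly} gives $\sum_id_ip_i-\E\,s(S_p)\le\sum_id_ip_i^2$. This means that $D\cdot C_p\ge0$.
\end{proof}

\section{The effective cone for a large number of markings}\label{sec-cone}

By Theorem \ref{thm-movable}, the inequalities $D\cdot C_p\ge0$ are necessary for a class $D$ to be effective. We now want to see to what extent they are sufficient. To do so we first construct effective divisors from a condition on a random point in a box. We then verify this condition in two situations, and show in the first that the resulting error cannot be improved.

Let us first say how the error is measured.

\begin{definition}[Two versions of the distance to the effective cone]\label{def-dist}
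Let $\Delta_2$ be the sum of all $\Delta_{\{i,j\}}$, and $\Delta_{\ge3}$ the sum of the other boundary divisors. Set
\[ \Delta=\Delta_{\ge3}+\Delta_2\qquad\text{and}\qquad B=\Delta_{\ge3}+\tbinom n2^{-1}\Delta_2. \]
For a class $D$ we define
\[ \tau(D)=\inf\{t\ge0:\ D+tB\text{ is effective}\}\qquad\text{and}\qquad\mu(D)=\max_{p\in[0,1]^n}(-D\cdot C_p). \]
Note that $\mu(D)\ge0$ since $C_0=0$. As the boundary divisors span all classes, $B$ lies in the interior of the effective cone. So $\tau(D)=0$ if and only if $D$ is pseudoeffective.
\end{definition}

\begin{proposition}[Criterion for effectivity]\label{prop-crit}
Let $D$ be a class with $d_i\ge0$ for all $i$, and set $\sigma=(\sum_id_i^2)^{1/2}$. Let $y_1,\dots,y_n$ be independent, with $y_i$ uniformly distributed in $[-d_i,d_i]$. Assume for some $t\ge0$ that with probability at least $\frac12$ we have
\begin{equation}\label{eq-good}
 y(S)\le s(S)+t\qquad\text{for all } S\subset[n].
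\end{equation}
Then $D+(t+24\sigma)B$ is effective.
\end{proposition}

\begin{proof}
If $\sigma=0$ then $D+t\Delta_{\ge3}$ is a non-negative combination of boundary divisors, so assume $\sigma>0$. We use the notation of Construction \ref{con-kap}. Choose $m\ge2n/\sigma$ so that $mg$ is integral and all $md_i$ are even integers. Consider the box of all $a\in\N^N$ with $0\le a_i\le md_i$. Let $U$ be the $\Q$-vector space spanned by the monomials $x^a$ with $a$ in this box and
\begin{equation}\label{eq-U}
 a(N\setminus S)\le m\big(g(N)-g(S)\big)+\tfrac m2(t+3\sigma)\qquad\text{for all } S\subset N.
\end{equation}
It is graded by degree, and the operator $\partial=\sum_{i\in N}\partial/\partial x_i$ maps $U_k$ to $U_{k-1}$.

First we show that at least half of the box satisfies \eqref{eq-U}. The numbers
\[ a_i=\Big\lfloor(md_i+1)\,\frac{y_i+d_i}{2d_i}\Big\rfloor\qquad(\text{and $a_i=0$ if $d_i=0$}) \]
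form a uniformly distributed point of the box, and $a_i\le\frac m2(y_i+d_i)+1$. Assume \eqref{eq-good}, and let $T=N\setminus S$. Then $y(T)=y(S^c)-y_n\le s(S)+t+d_n$. As $2(g(N)-g(S))=d(T)+s(S)-d_n$ we get
\[ a(T)\le m\big(g(N)-g(S)\big)+\tfrac m2(t+2d_n)+n, \]
which implies \eqref{eq-U}.

Next we find a translation-invariant form in $U$. The degree $a(N)$ of a random point of the box is distributed symmetrically around $c=\frac m2d(N)$, with variance at most $\frac14m^2\sigma^2$. Let $w=\lceil m\sigma\rceil$. By Chebyshev's inequality, each of the events $a(N)\le c-w$ and $a(N)\ge c+w$ has probability at most $\frac18$. Suppose that $\dim U_k\le\dim U_{k-1}$ whenever $c-3w<k<c+w$. Then $\dim U_k\le\dim U_{k-2w}$ for $|k-c|<w$, so the monomials of $U$ in these degrees make up at most $\frac18$ of the box. Thus $U$ would contain at most $\frac38$ of the box, a contradiction.

Hence there is a degree $k$ with $|k-c|\le3w$ and a non-zero $P\in U_k$ with $\partial P=0$, i.e.\ $P$ is translation-invariant. After scaling $P$ to have coprime integer coefficients we can regard it as a non-zero translation-invariant form over $\Bbbk$. As $mg(N)=c-\frac m2d_n$, the number $\rho=mg(N)-k$ satisfies
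\[ |\rho|\le3w+\tfrac m2\sigma\le4m\sigma. \]

Finally, we compare $D$ with the effective class $Z=k\psi_n-\sum_S(\ord_SP)\,\Delta_S$. By \eqref{eq-kap} we have
\[ \tfrac m2D-Z=\rho\sum_{S\supset\{1,2\}}\Delta_S+\sum_S\big(\ord_SP-mg(S)\big)\,\Delta_S. \]
Using \eqref{eq-ord}, \eqref{eq-U}, and $g(N\setminus\{i\})=g(N)-d_i$ we see that
\[ \ord_SP-mg(S)\ge\begin{cases}0&\text{if }|S|=2,\\ -\rho-\frac m2(t+3\sigma)&\text{if }3\le|S|\le n-3,\\ -\rho&\text{if }S=N\setminus\{i\}.\end{cases} \]
In the last case $\Delta_S=\Delta_{\{i,n\}}$, and the term $-\rho$ is canceled by the first sum unless $i\in\{1,2\}$. It follows that
\[ D+(t+11\sigma)\,\Delta_{\ge3}+8\sigma\,\big(\Delta_{\{1,2\}}+\Delta_{\{1,n\}}+\Delta_{\{2,n\}}\big) \]
is effective. The same holds for any three markings in place of $1,2,n$, and the proposition follows by averaging over all these choices.
\end{proof}

The expected value of $y(S)$ is zero for each fixed set $S$. The difficulty in \eqref{eq-good} is that $S$ may be chosen depending on $y$. The following notion bounds the number of rules that are needed to make this choice optimally.

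\begin{definition}[Number of slopes]\label{def-slopes}
A vector $\theta\in\R^n$ is a \textit{slope} of $D$ at $S\subset[n]$ if
\[ s(T)\le s(S)+\theta(T)-\theta(S) \]
for all sets $T$ that differ from $S$ in one element. In other words, we require $\theta_i\le\partial_is(S)$ for $i\in S$ and $\theta_i\ge\partial_is(S)$ for $i\notin S$. The \textit{number of slopes} $M(D)$ is the smallest size of a set $\Theta\subset\R^n$ that contains a slope of $D$ at every $S$.
\end{definition}

\begin{example}[Divisors with few slopes]\label{ex-slopes}
We always have $M(D)\le2^n$ and $M(D+D')\le M(D)\,M(D')$.
\begin{enumerate}
\item If $s$ is the minimum of $M$ affine functions $S\mapsto r+\theta(S)$ then $M(D)\le M$. This applies to all normalized functions of the form $s(S)=\min_X\big(r_X+w(S\triangle X)\big)$, where $X$ runs over $M$ sets and $w$ is a vector of weights. Distance functions of this form are the basis of the counterexamples to the F-conjecture in \cite{A2}.
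\item Let $D$ be F-nef and invariant under a subgroup $S_{n_1}\times\dots\times S_{n_r}$ with $n_1+\dots+n_r=n$. If $i\in S$ and $j\notin S$ lie in the same block then $\partial_is(S)=\partial_js(S\setminus\{i\})\ge\partial_js(S)$ by Lemma \ref{lem-h} (a). So there is a slope at $S$ that is constant on each block and depends only on the orbit of $S$. Hence $M(D)\le(n+1)^r$. \hfill$\circ$
\end{enumerate}
\end{example}

\begin{remark}[Bounded differences]\label{rem-mcd}
We will use McDiarmid's inequality \cite{McD}: if $Z$ is a function of $n$ independent random variables that changes by at most $c_i$ when only the $i$-th variable is changed, then for all $\lambda>0$
\[ \Prob(Z\ge\E Z+\lambda)\le\exp\Big(-2\lambda^2\Big/\sum_ic_i^2\Big). \]
\end{remark}

\begin{theorem}[The curves $C_p$ determine the effective cone asymptotically]\label{thm-main}
Let $D$ be a class on $\Mb_{0,n}$ with $d_i\ge0$ for all $i$, and set $\varepsilon=\|D\|\,\big(24+\sqrt{2\log 2M(D)}\,\big)$. Then $D+(\mu(D)+\varepsilon)B$ is effective, and
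\[ \tfrac23\,\mu(D)\;\le\;\tau(D)\;\le\;\mu(D)+\varepsilon. \]
In particular, $D+\varepsilon B$ is effective for every class $D$ with $D\cdot C_p\ge0$ for all $p\in[0,1]^n$.
\end{theorem}

\begin{proof}
The weights in Definition \ref{def-Cp} show that $B\cdot C_p\le\frac32$. So the lower bound for $\tau(D)$ follows from Theorem \ref{thm-movable}.

For the other direction we may assume $D\ne0$. Let $y$ be as in Proposition \ref{prop-crit}, and let $\Theta$ be a set of $M(D)$ vectors as in Definition \ref{def-slopes}. For $\theta\in\Theta$ consider the random set and the random variable
\[ T_\theta=\{i:y_i>\theta_i\}\qquad\text{and}\qquad Z_\theta=y(T_\theta)-s(T_\theta). \]
For given $y$, let $S$ be minimal with respect to inclusion among the sets maximizing $y(S)-s(S)$. Then $y_i>\partial_is(S)$ for $i\in S$, and $y_i\le\partial_is(S)$ for $i\notin S$. So if $\theta$ is a slope at $S$ then $S=T_\theta$. This shows that
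\[ \max_S\big(y(S)-s(S)\big)=\max_{\theta\in\Theta}Z_\theta. \]

Now fix $\theta$. The set $T_\theta$ is distributed as $S_p$ for $p_i=\Prob(y_i>\theta_i)$. Provided that $p_i>0$, the mean of $y_i$ under the condition $y_i>\theta_i$ is $d_i(1-p_i)$. Hence
\[ \E Z_\theta=\sum_id_i\,p_i(1-p_i)-\E\,s(S_p)=-D\cdot C_p\le\mu(D). \]
If only $y_i$ varies then $Z_\theta$ is a constant plus either $0$ or $y_i-\partial_is(T_\theta)$, where $\partial_is(T_\theta)$ does not depend on $y_i$. So $Z_\theta$ changes by at most $2L_i$. By Remark \ref{rem-mcd}, it exceeds
\[ t=\mu(D)+\|D\|\sqrt{2\log2M(D)} \]
with probability at most $1/(2M(D))$. Therefore \eqref{eq-good} holds with probability at least $\frac12$. As $\sigma\le\|D\|$, Proposition \ref{prop-crit} shows that $D+(\mu(D)+\varepsilon)B$ is effective.

For the last statement, recall that the inequalities $d_i\ge0$ are among the inequalities $D\cdot C_p\ge0$.
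\end{proof}

Next, we want to test Theorem \ref{thm-main} on distance functions. They will show that boundary divisors do not suffice in its conclusion, and that its error term has the correct order.

\begin{lemma}[Distance to a code]\label{lem-code}
Let $n$ be sufficiently large. Let $\mathcal X$ be a family of at most $\exp(10^{-5}n)$ subsets of $[n]$ that contains $\emptyset$, is closed under complements, and satisfies $|X\triangle X'|\ge n/4$ for any two distinct members. Then $s(S)=\min_{X\in\mathcal X}|S\triangle X|$ is the normalized function of a class $D_{\mathcal X}$ with
\[ d_i=L_i=1,\qquad M(D_{\mathcal X})\le|\mathcal X|,\qquad\text{and}\qquad\mu(D_{\mathcal X})\le1. \]
\end{lemma}

\begin{proof}
By Example \ref{ex-slopes} (a), only the last inequality needs a proof. Fix $p$, and set $q_i=\min(p_i,1-p_i)$ and $Q=\sum_iq_i$. Then
\[ \sum_ip_i(1-p_i)=Q-\sum_iq_i^2\le Q-Q^2/n. \]
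Let $e$ be the minimum of $\E\,|S_p\triangle X|$ over $X\in\mathcal X$, attained at $X_0$. Clearly $e\ge Q$. By Remark \ref{rem-mcd}, all numbers $|S_p\triangle X|$ are within $n/400$ of their means, except on an event of probability at most $2|\mathcal X|\exp(-n/80000)\le1/n$.

If $e\le n/10$ then outside this event $|S_p\triangle X_0|<n/8$, and so $s(S_p)=|S_p\triangle X_0|$. Hence $\E\,s(S_p)\ge e-1\ge Q-1$. If $e>n/10$ we use instead that $\E\,s(S_p)\ge e-n/400-1$. This is at least $Q-Q^2/n-1$, since $e-Q\ge n/20$ if $Q\le n/20$, and $Q^2/n\ge n/400$ otherwise.
\end{proof}

\begin{example}[Boundary divisors do not suffice]\label{ex-hadamard}
Take a Hadamard matrix of large order $n$ whose first row is $(1,\dots,1)$. Let $\mathcal X$ consist of the $2n$ sets on which a row takes the value $1$ or $-1$, respectively. By Lemma \ref{lem-code} and Theorem \ref{thm-main}, the class $D_{\mathcal X}+tB$ is effective for some $t=O(\sqrt{n\log n})$.

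On the other hand, the other rows define $n-1$ splits, and any two markings are separated by exactly $n/2$ of them. So the sum of the values of $s$ on these splits minus $\frac n4\sum_is(\{i\})$ vanishes for all cut functions, and defines an effective tropical curve $C$. We have $D_{\mathcal X}\cdot C=-n^2/4$ and $B\cdot C=n-1$. Hence $D_{\mathcal X}+tB$ is not a non-negative combination of boundary divisors for any $t\le n/4$. A tropical curve coming from a design is also the obstruction in \cite{P}. \hfill$\circ$
\end{example}

\begin{proposition}[Optimality of the error term]\label{prop-sharp}
For all sufficiently large $n$ and all integers $M$ with $n^2\le M\le\exp(10^{-5}n)$ there is a class $D$ on $\Mb_{0,n}$ with $d_i=L_i=1$, $M(D)\le M$, and $\mu(D)\le1$, such that
\[ \tau(D)\ge\tfrac1{300}\sqrt{n\log M}. \]
\end{proposition}

\begin{proof}
Let $\mathcal X$ consist of $\emptyset$, of $\lfloor M/2\rfloor-1$ independent uniformly random subsets of $[n]$, and of their complements. It satisfies the assumptions of Lemma \ref{lem-code} with probability at least $1-M^2e^{-n/8}$. Set $\ell=\lfloor\frac1{12}\log M\rfloor$. We claim that, with probability tending to $1$,
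\begin{equation}\label{eq-disc}
 \max_{X\in\mathcal X}\big(y(X)-y(X^c)\big)\ge\tfrac1{16}\sqrt{n\ell}-1\qquad\text{for all $y\in[-1,1]^n$ with }\sum_i|y_i|\ge\tfrac n2.
\end{equation}
Such a vector has at least $n/3$ entries with $|y_i|\ge\frac14$. Rounding towards zero to multiples of $\frac1{4n}$ preserves this property and changes the left hand side by at most $\frac14$. So we only have to consider at most $(8n+1)^n$ rounded vectors. Fix one of them, and divide $[n]$ into $\ell$ blocks that contain at least $n/(4\ell)$ of these large entries each. For a random set $X$, the contribution $W$ of one block to $y(X)-y(X^c)$ is symmetric, with $\E W^2\ge n/(64\ell)$ and $\E W^4\le3(\E W^2)^2$. By the Paley--Zygmund inequality, $W\ge\frac1{16}\sqrt{n/\ell}$ with probability at least $\frac3{32}>e^{-3}$. This happens in all blocks with probability at least $e^{-3\ell}\ge M^{-1/4}$. The probability that it happens for none of our random sets is thus at most $\exp(-\frac13M^{3/4})\le\exp(-\frac13n^{3/2})$, which proves the claim.

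Fix a family $\mathcal X$ with both properties, and let $D=D_{\mathcal X}$. Assume that $D+tB$ is effective for a rational $t\ge0$. By Construction \ref{con-set}, its normalized function has the value $d=1+t/n$ on singletons, and the value $t+t\,|X|\,|X^c|/(n(n-1))\le2t$ on all $X\in\mathcal X\setminus\{\emptyset,[n]\}$. Let $P$ be the polynomial of Lemma \ref{lem-poly} for this class. To each of its monomials $x^a$ associate the vector $y\in[-1,1]^n$ with $y_i=2a_i/(md)-1$. Then $y([n])=0$, and \eqref{eq-ord} gives $y(X)\ge-2t$ for all $X\in\mathcal X$. So the left hand side of \eqref{eq-disc} is at most $4t$.

By Proposition \ref{prop-mult} for $p=(\frac12,\dots,\frac12)$ we have $\E\ord_{S_p}P\le mdn/8$. By \eqref{eq-ord} this means that $\E\min_yy(S_p)\le-n/4$. Hence one of our vectors satisfies $y(S)\le-n/4$ for some $S$, and thus $\sum_i|y_i|\ge n/2$. Now \eqref{eq-disc} yields $4t\ge\frac1{16}\sqrt{n\ell}-1$, and the proposition follows.
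\end{proof}

So if $D$ has exponentially many slopes, $\tau(D)$ can be of order $n$ although $\mu(D)$ is bounded. We will now see that this cannot happen any more if we allow a larger error on the divisors $\Delta_{\{i,j\}}$. In fact, it then suffices to test the curves $C_p$ with constant $p$.

\begin{theorem}[Effectivity and symmetrization]\label{thm-sym}
Let $D$ be a class and $L>0$ with $L_i\le L$ for all $i$. Assume that $D\cdot C_{(p,\dots,p)}\ge0$ for all $p\in[0,1]$. This holds for instance if the average of $D$ over $S_n$ is pseudoeffective. Then for every rational $K\ge L$ the class
\[ D+\frac{2K}{n-1}\,\Delta_2+\Big(\frac{2nL^2}K+42K\sqrt{n\log n}\Big)B \]
is effective. In particular, $D+45L\,n^{3/4}(\log n)^{1/4}\,\Delta$ is effective.
\end{theorem}

\begin{proof}
The remark on the average follows from Theorem \ref{thm-movable}, since $C_{(p,\dots,p)}$ is $S_n$-invariant.

The normalized function $s'$ of $D+\frac{2K}{n-1}\Delta_2$ is obtained from $s$ by adding $\frac{2K}{n-1}$ on pairs and their complements, and then adding the cut function $K\,|S|\,|S^c|/(n-1)$. Its values $d_i+K$ on singletons lie in $[0,2K]$. We apply Proposition \ref{prop-crit} to this class, and write $y_i=(d_i+K)u_i$ with $u_i$ uniformly distributed in $[-1,1]$.

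Let $S$ be any set, and put $p=|S|/n$, $\theta=1-2p$, and $T=\{i:u_i>\theta\}$. With $G(S)=\sum_{i\in S}d_iu_i-s(S)$ and $z_+=\max(z,0)$ we have
\begin{align*}
 y(S)-s'(S)&\le K\big(u(S)-np(1-p)\big)+G(S),\\
 u(S)-np(1-p)&=\sum_i\big((u_i-\theta)_+-p^2\big)-\sum_{i\in S\triangle T}|u_i-\theta|,\\
 G(S)&\le G(T)+2L\,|S\triangle T|.
\end{align*}
Hence $y(S)-s'(S)$ is at most
\[ Z_p=K\sum_i\big((u_i-\theta)_+-p^2\big)+G(T)+\sum_i\big(2L-K|u_i-\theta|\big)_+, \]
which depends on $S$ only through its size. The first of the three terms has mean zero. The second has mean $-D\cdot C_{(p,\dots,p)}\le0$, by the same computation as in the proof of Theorem \ref{thm-main}. The third has mean at most $2nL^2/K$. Changing one $u_i$ changes $Z_p$ by at most $2K+2L+2L\le6K$. As there are $n+1$ values of $p$, Remark \ref{rem-mcd} shows that the assumption of Proposition \ref{prop-crit} holds with
\[ t=\frac{2nL^2}K+K\sqrt{18\,n\log(2n+2)}\qquad\text{and}\qquad\sigma\le2K\sqrt n. \]
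The first claim follows since $\sqrt{18\log(2n+2)}+48\le42\sqrt{\log n}$ for $n\ge6$. For the second, take $K$ sufficiently close to $L\,(n/\log n)^{1/4}$.
\end{proof}

To state the dual result, we define the distance between two splits $\{S,S^c\}$ and $\{T,T^c\}$ to be the minimum of $|S\triangle T|$ and $|S\triangle T^c|$. It is at most $n/2$.

\begin{corollary}[Movable curves are almost symmetric]\label{cor-curves}
Let $C\ne0$ be a movable class. Let $\nu$ be the probability distribution on splits that is proportional to the weights $\Delta_S\cdot C$, and $\bar\nu$ its average over $S_n$. Then $\nu$ and $\bar\nu$ can be coupled so that the expected distance is at most $275\,n^{3/4}(\log n)^{1/4}$.

In particular, if all splits with $\Delta_S\cdot C\ne0$ have $|S|=n/2$, then there are at least $2^{n-o(n)}$ of them.
\end{corollary}

\begin{proof}
Let $b$ be a $1$-Lipschitz function on splits with rational values, and $\bar b$ its average over $S_n$. Then $\bar b$ is $1$-Lipschitz as well, and $|b(S)-\bar b(S)|\le2|S|$. Let $s$ be equal to $b-\bar b$ for $3\le|S|\le n-3$, and zero otherwise. This function is normalized, has $L_i\le6$, and its average over $S_n$ vanishes. Applying Theorem \ref{thm-sym} to $\pm D_s$ and intersecting with $C$ we obtain
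\[ \Big|\int b\,d\nu-\int b\,d\bar\nu\Big|=\Big|\int(b-\bar b)\,d\nu\Big|\le270\,n^{3/4}(\log n)^{1/4}+4, \]
where the last term accounts for the pairs. The coupling now exists by Kantorovich--Rubinstein duality. In the situation of the last statement, it shows that at least half of all splits with $|S|=n/2$ lie within distance $o(n)$ of the support of $\nu$. A ball of this radius contains only $2^{o(n)}$ splits.
\end{proof}

Combining the two parts of the paper, we arrive at the following statement on the divisors that we started with.

\begin{corollary}[Effective tropical divisors are asymptotically effective]\label{cor-summary}
Let $D$ be an effective tropical divisor in $\M_{0,n}$, scaled so that $d_i\le1$ for all $i$. Then the classes
\[ D+\sqrt n\,\big(24+\sqrt{2\log2M(D)}\,\big)\,B\qquad\text{and}\qquad D+45\,n^{3/4}(\log n)^{1/4}\,\Delta \]
are effective on $\Mb_{0,n}$, in every characteristic. In particular, they are non-negative on every movable curve.
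\end{corollary}

\begin{proof}
We have $L_i\le1$ by Lemma \ref{lem-h}, and $D\cdot C_p\ge0$ for all $p$ by Proposition \ref{prop-F}. So Theorems \ref{thm-main} and \ref{thm-sym} apply.
\end{proof}

Our construction of polynomials relies on concentration of measure, so it cannot give a statement without an error term. We therefore have to leave the exact version open.

\begin{question}\label{question}
Is the class of every effective tropical divisor in $\M_{0,n}$ pseudoeffective on $\Mb_{0,n}$? Equivalently, is every movable class a non-negative combination of F-curves?
\end{question}

\end{document}
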